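\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}

\title{A polygon theorem for the spectra of uniform hypergraphs\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which numbers can be the spectral radius and the eigenvalues of the adjacency tensor of a $k$-uniform hypergraph, where $k\ge 3$. Let $P_k$ be the regular polygon spanned by the $k$-th roots of unity. We show that if the spectral radius is $\rho$, then the whole spectrum lies in $\rho P_k$, and that for odd $k$ the real algebraic conjugates of $\rho$ are at least $-\frac{k-2}{k}\rho$. Our main theorem is a converse. If $\rho$ and finitely many further algebraic integers satisfy these conditions with a margin $C$, then they are the spectral radius and eigenvalues of one hypergraph. The constant $C$ depends only on $k$. As applications, we show that every algebraic integer is an eigenvalue of a $k$-uniform hypergraph, and we determine the least possible maximum degree up to an additive constant. We also prove that the spectral radii of uniform hypergraphs are exactly the weak Perron numbers, and compute the proportion of them, in any real number field, that occur for a given $k$.
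\end{abstract}

\section{Introduction}

Let $\mathbb A=(a_{i_1\cdots i_k})$ be a complex tensor of order $k$ and dimension $n$. Following Qi \cite{Qi05} and Lim \cite{Lim}, a number $\lambda\in\mathbb C$ is an eigenvalue of $\mathbb A$, with eigenvector $x\in\mathbb C^n\setminus\{0\}$, if
\begin{equation}\label{eq:tensor}
\sum_{i_2,\dots,i_k=1}^n a_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k}=\lambda x_i^{k-1}\qquad(i=1,\dots,n).
\end{equation}

Let $H=(V,E)$ be a $k$-uniform hypergraph. In this paper $k\ge3$, and hypergraphs are finite, have no repeated edges, and have at least one edge. The adjacency tensor of $H$ has the entry $1/(k-1)!$ at $(i_1,\dots,i_k)$ when $\{i_1,\dots,i_k\}\in E$, and $0$ elsewhere \cite{CD}. Writing $x^S=\prod_{v\in S}x_v$, equation \eqref{eq:tensor} becomes
\begin{equation}\label{eq:eig}
\sum_{e\ni v}x^{e\setminus\{v\}}=\lambda x_v^{k-1}\qquad(v\in V).
\end{equation}
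The eigenvalues of $H$ are the roots of the resultant of this system, which is a monic polynomial in $\lambda$ with integer coefficients. So they are algebraic integers, and every conjugate of an eigenvalue is an eigenvalue. (``Conjugate'' always means algebraic conjugate over $\mathbb Q$.) Their largest modulus is the spectral radius $\rho(H)$. We will use the following known facts.

\begin{lemma}[\cite{CD,FGH,Qi13}]\label{lem:PF}
Let $H$ be a $k$-uniform hypergraph.
\begin{enumerate}
\item[(1)] $\rho(H)$ is the maximum of $k\sum_{e\in E}x^e$ over all $x\ge0$ with $\sum_v x_v^k=1$. It is at most the maximum degree of $H$.
\item[(2)] If $H$ is connected, then $\rho(H)$ has a positive eigenvector, which is unique up to a scalar. Every positive vector attaining the maximum in (1) is such an eigenvector.
\item[(3)] An eigenvalue which has a positive eigenvector equals $\rho(H)$.
\end{enumerate}
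\end{lemma}

A basic question in any spectral theory is which numbers occur. For graphs, Hoffman \cite{Hof} conjectured that every totally real algebraic integer is an eigenvalue. This was proved by Estes \cite{Est}, and Salez \cite{Sal} showed that trees suffice. For nonnegative integer matrices, the spectral radii were characterized by Lind \cite{Lind}, and the nonzero spectra are the subject of the work of Boyle and Handelman \cite{BH}.

Much less is known for hypergraphs, whose eigenvalues are in general not real. The eigenvalues of largest modulus are well understood. Shao, Qi and Hu \cite{SQH} used their trace formula to characterize the hypergraphs whose spectra are invariant under rotation by $2\pi/k$, and Fan et al.\ \cite{Fan} described all rotational symmetries of the spectrum of a connected hypergraph. Lu and Man \cite{LM} classified the connected hypergraphs with spectral radius at most $4^{1/k}$, and Chen, van Dam and Bu \cite{CvDB} found all eigenvalues of power hypergraphs. The inverse eigenvalue problem has been studied for tensors with arbitrary complex entries \cite{GGTV,YH}. As far as we know, it has not been determined what part of the disc $|\lambda|\le\rho(H)$ can contain eigenvalues, whether every algebraic integer is a hypergraph eigenvalue, or which numbers are spectral radii.

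To describe our results, let $\mu_k$ be the group of $k$-th roots of unity, and put
\[
P_k=\operatorname{conv}(\mu_k)\subset\mathbb C,\qquad
J_k=\begin{cases}[-1,1]&\text{if $k$ is even},\\[2pt] [-\frac{k-2}{k},1]&\text{if $k$ is odd}.\end{cases}
\]
Note that $P_k$ contains the disc with centre $0$ and radius $\cos(\pi/k)\ge\frac12$.

\begin{definition}\label{def:adm}
Let $\rho$ be a positive algebraic integer, let $\Lambda$ be a finite set of algebraic integers, and let $t\ge0$. The pair $(\rho,\Lambda)$ is \emph{$t$-admissible} if
\begin{enumerate}
\item[(1)] all conjugates of the elements of $\Lambda$, and all conjugates of $\rho$ other than $\rho$, lie in $tP_k$;
\item[(2)] all real conjugates of $\rho$ other than $\rho$ lie in $tJ_k$.
\end{enumerate}
The pair is \emph{realizable} if some $k$-uniform hypergraph has spectral radius $\rho$ and has every element of $\Lambda$ as an eigenvalue.
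\end{definition}

In this paper we prove that, with $C=3000k^{k+1}$,
\begin{equation}\label{eq:main}
\rho\ge C\text{ and }(\rho-C)\text{-admissible}\ \Longrightarrow\ \text{realizable}\ \Longrightarrow\ \rho\text{-admissible}.
\end{equation}
So the realization problem is solved outside a boundary layer of bounded width. The width does not depend on the size of $\Lambda$, or on the degrees and discriminants of the numbers involved.

The second implication in \eqref{eq:main} is proved in \S2. The first one is our main theorem. It is prepared in \S3 and proved in \S4. In \S5 we give four applications. The first is the hypergraph form of Hoffman's conjecture, with an almost exact bound on the degree. The second is the hypergraph form of Lind's theorem. The third counts the spectral radii in a given number field. The fourth locates the Laplacian and signless Laplacian spectra, and gives a quantitative form of \cite[Theorem 3.3]{SQH}.

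\section{A polygon containing the spectrum}

In this section we show that every realizable pair is $\rho$-admissible. We begin with a trigonometric inequality.

\begin{lemma}\label{lem:trig}
If $|u_1|=\cdots=|u_k|=1$ and $u_1\cdots u_k=1$, then $\frac1k(u_1+\cdots+u_k)\in P_k$.
\end{lemma}

\begin{proof}
The polygon $P_k$ is the intersection of the half-planes $\operatorname{Re}(e^{-\pi i/k}\zeta z)\le\cos(\pi/k)$, where $\zeta\in\mu_k$. The hypotheses are preserved when all $u_j$ are multiplied by $\zeta$, so it is enough to treat $\zeta=1$.

Write $e^{-\pi i/k}u_j=e^{it_j}$ with $|t_j|\le\pi$. Then $\sum t_j\equiv\pi\pmod{2\pi}$, so $\sum|t_j|\ge\pi$. Since the cosine decreases on $[0,\pi]$, the sum $\sum\cos t_j$ is at most the maximum of $\sum\cos a_j$ over all $a_j\ge0$ with $\sum a_j=\pi$. For any two entries $a,b$ of such a vector,
\[
\cos a+\cos b=2\cos\tfrac{a+b}2\cos\tfrac{a-b}2\le2\cos\tfrac{a+b}2 .
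\]
Hence a maximizer with the least $\sum a_j^2$ has all entries equal, and the maximum is $k\cos(\pi/k)$.
\end{proof}

Let $x\in\mathbb C^V$. For an edge $e$ with $x^e\ne0$ and for $v\in e$, put
\[
u_{e,v}=\frac{x^e/x_v^k}{|x^e/x_v^k|},\qquad p_e=\frac1k\sum_{v\in e}u_{e,v},
\]
and put $p_e=0$ if $x^e=0$. For positive $x$, the ratios $x^e/x_v^k$ are, up to a factor, the labels used in \cite{LM}. We have $\prod_{v\in e}u_{e,v}=1$, so $p_e\in P_k$ by Lemma \ref{lem:trig}. The next identity pairs \eqref{eq:eig} with the vector dual to $x$ in $\ell^k$, as in Lumer's numerical range \cite{Lum}.

\begin{lemma}\label{lem:id}
If $x$ is an eigenvector of $H$ for $\lambda$, then
\begin{equation}\label{eq:id}
\lambda\sum_{v\in V}|x_v|^k=k\sum_{e\in E}|x^e|\,p_e .
\end{equation}
\end{lemma}

\begin{proof}
For each $v$ with $x_v\neq0$, multiply \eqref{eq:eig} by $|x_v|^k/x_v^{k-1}$. The term of $e$ becomes $|x^e|u_{e,v}$ if $x^e\ne0$, and $0$ otherwise. Now sum over $v$.
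\end{proof}

\begin{theorem}\label{thm:polygon}
Let $H$ be a $k$-uniform hypergraph with spectral radius $\rho$.
\begin{enumerate}
\item[(1)] Every eigenvalue of $H$ lies in $\rho P_k$.
\item[(2)] Every real conjugate of $\rho$ lies in $\rho J_k$.
\end{enumerate}
In particular, every realizable pair $(\rho,\Lambda)$ is $\rho$-admissible.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:PF}(1) we have
\begin{equation}\label{eq:var}
k\sum_e|x^e|\le\rho\sum_v|x_v|^k\qquad(x\in\mathbb C^V).
\end{equation}
Since $P_k$ is convex and contains $0$, the assertion follows from \eqref{eq:id}.

(2) For even $k$ this is clear, so let $k$ be odd. Passing to a component, we may assume that $H$ is connected. Let $x$ be a positive eigenvector for $\rho$. We first show that all the ratios $x^e/x_v^k$ with $v\in e$ lie in $\mathbb Q(\rho)$.

Let $\gamma$ be a field automorphism of $\mathbb C$ fixing $\rho$, and let $y=\gamma(x)$. Then $y$ is an eigenvector for $\rho$ with no zero entry. Apply \eqref{eq:id} and \eqref{eq:var} to $y$. They show that all the numbers $u_{e,v}$ of $y$ equal $1$, and that equality holds in \eqref{eq:var}. By Lemma \ref{lem:PF}(2), the vector $(|y_v|)$ is proportional to $x$. Thus
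\[
\gamma(x^e/x_v^k)=y^e/y_v^k=|y^e|/|y_v|^k=x^e/x_v^k .
\]
This holds for every such $\gamma$, so $x^e/x_v^k\in\mathbb Q(\rho)$.

Now let $\rho'$ be a real conjugate of $\rho$, and take an automorphism $\gamma$ of $\mathbb C$ with $\gamma(\rho)=\rho'$. Then $z=\gamma(x)$ is an eigenvector for $\rho'$, and its ratios $z^e/z_v^k$ lie in $\mathbb Q(\rho')\subset\mathbb R$. So its numbers $u_{e,v}$ are $\pm1$. On each edge their product is $1$, and $k$ is odd, so they are not all $-1$. Hence $p_e\in J_k$ for all $e$, and \eqref{eq:id} and \eqref{eq:var} give $\rho'\in\rho J_k$.
\end{proof}

\begin{example}
The number $(1+\sqrt5)/2$ is the spectral radius of the path on four vertices. Its conjugate divided by itself is $-0.38\ldots<-\frac13$, so it is not the spectral radius of any $3$-uniform hypergraph.
\end{example}

\section{Some lemmas for constructing hypergraphs with given eigenvalues}

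Our plan is to place on each vertex an element of a ring of algebraic integers, so that \eqref{eq:eig} holds in this ring. Each complex embedding of the ring then gives an eigenvector. The use of a finite set of points of the Minkowski lattice goes back to Lind \cite{Lind}. The difficulty here is that the equations are nonlinear, and that an edge added to correct one vertex disturbs $k-1$ others.

Throughout \S3 and \S4 we use the constants
\[
\delta=\frac1{400k^2},\qquad q=1000k^k,\qquad m=(k-1)q,\qquad C=3kq .
\]
We fix a $(\rho-C)$-admissible pair $(\rho,\Lambda)$ with $\rho\ge C$, and put $D=\lfloor\rho\rfloor-kq-q/50$. Then
\begin{equation}\label{eq:D}
kq+\tfrac q{50}\le\rho-D\le kq+\tfrac q{50}+1\le(k+1)q,\qquad D\ge\rho-C+2m .
\end{equation}

Consider the fields $\mathbb Q(\rho)$ and $\mathbb Q(\lambda,\sqrt{-1})$, $\lambda\in\Lambda$. Let $\OO$ be the direct product of their rings of integers, and let $\theta=(\rho,(\lambda)_{\lambda\in\Lambda})\in\OO$. For each field take all real embeddings, and one embedding from each complex conjugate pair, always including the identity embedding. This identifies $\OO$ with a subring and a full lattice of
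\[
\RR=\prod_{w\in W}F_w,\qquad F_w\in\{\mathbb R,\mathbb C\},
\]
where the operations are coordinatewise. Let $w=0$ denote the identity embedding of $\mathbb Q(\rho)$. Thus $\theta_0=\rho$, and every element of $\Lambda$ is a coordinate of $\theta$. All real coordinates come from $\mathbb Q(\rho)$. So for $w\ne0$ we have
\begin{equation}\label{eq:theta}
\theta_w\in(\rho-C)P_k,\qquad\text{and}\qquad \theta_w\in(\rho-C)J_k\ \text{ if }F_w=\mathbb R .
\end{equation}
For $z\in\RR$ let $\|z\|=\max_w|z_w|$, and let $[z]$ be a nearest element of $\OO$. We also use the finite multiplicative group
\[
G=\prod_{w\in W}G_w\subset\RR,\qquad
G_w=\begin{cases}\{1\}&\text{if }w=0,\\ \{1,-1\}&\text{if $w\ne0$ and }F_w=\mathbb R,\\ \mu_k&\text{if }F_w=\mathbb C.\end{cases}
\]
In general $G$ is not contained in $\OO$.

Finally, $N$ is a sufficiently large integer. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$, and may depend on $k$, $\rho$ and $\Lambda$ only. For example, $\|[z]-z\|=O(1)$.

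\begin{definition}
A \emph{point} is a triple $p=(s,g,x)\in\OO\times G\times\OO$ with
\[
\|s-N\|\le\delta N,\qquad\|x-sg\|\le N^{1-1/(2k)} .
\]
We call $s$ its \emph{scale}, $g$ its \emph{class} and $x$ its \emph{value}. Let $X$ be the finite set of all points.
\end{definition}

No coordinate of a value $x$ is zero, and $x_0>0$. Also $(1+\delta)^{k-1}-1<2k\delta$. So for any scale $s$, and any $k-1$ points with classes $g_i$ and values $x_i$,
\begin{equation}\label{eq:approx}
\bigl\|(s/N)^{k-1}-1\bigr\|\le2k\delta,\qquad\Bigl\|N^{1-k}\prod_i x_i-\prod_i g_i\Bigr\|\le2k\delta .
\end{equation}

\begin{definition}\label{def:star}
(1) A \emph{flag} is a pair $(y,i)$ with $y=(y_1,\dots,y_k)\in X^k$ and $1\le i\le k$. Its \emph{centre} is $y_i$. Its \emph{value} is the product of the values of the $y_l$ with $l\ne i$. Its \emph{colour} is the product of the classes of all of $y_1,\dots,y_k$.

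(2) A \emph{star} is a nonempty finite multi-set of flags with a common centre $(s,g,x)$, whose values add up to $\theta x^{k-1}$.

(3) A random star, with finitely many possible outcomes, is \emph{balanced} if for each $y\in X^k$ the expected multiplicity of $(y,i)$ in it does not depend on $i$.
\end{definition}

Our first lemma glues stars together. It is a counting and covering argument of a standard kind (compare \cite{Lei}). A hypergraph is \emph{linear} if any two vertices lie in at most one edge.

\begin{lemma}\label{lem:glue}
If a balanced random star exists, then there is a connected linear $k$-uniform hypergraph $H$ with $\rho(H)=\rho$ which has every $\theta_w$ as an eigenvalue. Each degree of $H$ is the size of one of the possible stars.
\end{lemma}

\begin{proof}
The balance conditions are homogeneous linear equations in the probabilities of the possible stars, with integer coefficients. They have a nonzero nonnegative real solution, and hence a nonzero nonnegative integer solution. Take that many copies of each star, and regard the copies as the elements of a set $V_0$.

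For each $y\in X^k$, the flags $(y,1),\dots,(y,k)$ occur equally often in these copies. Divide their occurrences into groups containing one of each. Each group gives a $k$-tuple of elements of $V_0$. Let these tuples, for all $y$, be $(v_{j,1},\dots,v_{j,k})$, $j=1,\dots,J$.

Put $c_{j,i}=2^{kj+i}$. Choose $L$ so large that the differences $c_{j,i}-c_{j,i'}$ with $i\ne i'$ are nonzero and pairwise distinct modulo $L$. On the vertex set $V_0\times\mathbb Z_L$ take the edges
\[
\{(v_{j,i},\,a+c_{j,i}):1\le i\le k\}\qquad(1\le j\le J,\ a\in\mathbb Z_L).
\]
Each edge has $k$ distinct vertices, and any two of them determine $j$ and $a$. So we get a linear hypergraph. The edges at $(v,a)$ correspond bijectively to the flags of the star $v$.

Give $(v,a)$ the value of the centre of $v$. By Definition \ref{def:star}(2), equation \eqref{eq:eig} holds in $\OO$ with $\lambda=\theta$. Let $H$ be any component. The $w$-th coordinates of the values form an eigenvector of $H$ for $\theta_w$. For $w=0$ it is positive, so $\rho(H)=\rho$ by Lemma \ref{lem:PF}(3).
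\end{proof}

The next lemma supplies most of the edges at a vertex. It is the place where admissibility is used. For a tuple $b$, let $\pi(b)$ be the product of its entries.

\begin{lemma}\label{lem:bulk}
For each $\eta\in G$ there is a symmetric function $T_\eta:G^k\to[0,1]$ with the following property. For each $g\in G$ there is a random sequence $b^{(1)},\dots,b^{(D)}$ in $G^{k-1}$ such that
\begin{enumerate}
\item[(1)] $\Pr(b^{(j)}=b)=T_\eta(g,b)$ for all $j$ and $b$;
\item[(2)] for every outcome and every $w\ne0$,
\[
\Bigl|\Bigl(\theta g^{k-1}-\sum_{j=1}^D\pi(b^{(j)})-m\eta g^{-1}\Bigr)_w\Bigr|\le k^{k-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\neq0$. Call $T:G_w^k\to[0,1]$ a \emph{kernel} if it is symmetric and $\sum_bT(a,b)=1$ for each $a\in G_w$, where $b$ runs over $G_w^{k-1}$. Its \emph{mean} is the function $a\mapsto\sum_bT(a,b)\pi(b)$. We first find a kernel $T_w$ with mean
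\begin{equation}\label{eq:mean}
a\longmapsto\bigl(\theta_wa^{k-1}-m\eta_wa^{-1}\bigr)/D .
\end{equation}
For $c\in G_w$, let $U_c$ equal $|G_w|^{-(k-2)}$ on the $k$-tuples with product $c$, and $0$ elsewhere. This is a kernel with mean $ca^{-1}$.

\smallskip
\noindent\textbf{Case 1} ($F_w=\mathbb C$, or $k$ is even). Here $a^k=1$, so \eqref{eq:mean} is $\tau a^{-1}$ with $\tau=(\theta_w-m\eta_w)/D$. We have $-m\eta_w\in2mP_k$. So \eqref{eq:D} and \eqref{eq:theta} give $\tau\in P_k$, and $\tau$ is real if $F_w=\mathbb R$. Thus $\tau\in\operatorname{conv}(G_w)$, and we take for $T_w$ the corresponding convex combination of the $U_c$.

\smallskip
\noindent\textbf{Case 2} ($F_w=\mathbb R$ and $k$ is odd). Here $a^{k-1}=1$. Let $T^+$ equal $1$ on the two constant tuples. Let $T^-$ equal $1/k$ on the $2k$ tuples in which one entry differs from all the others. Both vanish elsewhere. They are kernels, with the constant means $1$ and $-(k-2)/k$. By \eqref{eq:D} and \eqref{eq:theta} we have $\theta_w/(D-m)\in J_k$. So some convex combination $T'$ of $T^+$ and $T^-$ has mean $\theta_w/(D-m)$. Take
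\[
T_w=\frac{D-m}{D}\,T'+\frac mD\,U_{-\eta_w}.
\]

Now put $T_0=1$ and $T_\eta=\prod_wT_w$, and let $g\in G$. For each $w$, cut $[0,D)$ into consecutive half-open intervals of lengths $DT_w(g_w,b)$, $b\in G_w^{k-1}$. Shift $\mathbb Z$ by a uniformly random amount in $[0,1)$, and take as many copies of $b$ as there are shifted integers in its interval. This gives $D$ tuples. The number of copies of $b$ has expectation $DT_w(g_w,b)$, and always differs from it by at most $1$. Arrange the tuples in a uniformly random order, and use them as the $w$-th coordinates of $b^{(1)},\dots,b^{(D)}$.

Doing this independently for different $w$ gives (1). Since $|G_w^{k-1}|\le k^{k-1}$, assertion (2) follows from \eqref{eq:mean}.
\end{proof}

The last two lemmas show that a bounded number of further edges can make the equation at a vertex exact. Put $q_0=(2k-4)3^{k-1}$, and note that $q\ge6q_0$.

\begin{lemma}\label{lem:digits}
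Let $B_2,\dots,B_k\in\OO$, and let $r\in\OO$ with $\|r\|=O(N^{k-2})$. Then there are $x_{j,i}\in\OO$ $(1\le j\le q_0,\ 2\le i\le k)$ such that
\[
\|x_{j,i}-B_i\|=O\bigl(N^{1-1/(2k-4)}\bigr),\qquad\sum_{j=1}^{q_0}\prod_{i=2}^kx_{j,i}=q_0\prod_{i=2}^kB_i+r .
\]
\end{lemma}

\begin{proof}
Suppose that $r'\in\OO$ and $\|r'\|=O(N^{l/2})$, where $1\le l\le2k-4$. Put
\[
M_l=\bigl\lceil N^{(l-1)/(2k-4)}\bigr\rceil,\qquad t_l=\bigl[r'/M_l^{k-2}\bigr].
\]
Then $\|t_l\|=O(N^{1/2})$ and $\|r'-M_l^{k-2}t_l\|=O(N^{(l-1)/2})$. For $l=1$ this remainder is zero. Starting from $r'=r$ and $l=2k-4$, and repeating with the remainders, we obtain
\[
r=\sum_{l=1}^{2k-4}t_lM_l^{k-2},
\]
where all $t_l$ and $M_l$ are $O(N^{1-1/(2k-4)})$.

For $y_2,\dots,y_k\in\OO$ and an integer vector $a=(a_2,\dots,a_k)$, write $f(a)=\prod_{i}(B_i+a_iy_i)$. Then
\[
\sum_{a\in\{-1,0,1\}^{k-1}}f(a)=3^{k-1}\prod_iB_i,\qquad
\sum_{a\in\{0,1\}^{k-1}}(-1)^{k-1-\sum a_i}f(a)=\prod_iy_i .
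\]
In the sum of these two identities each $f(a)$ has coefficient $0$, $1$ or $2$, and the coefficients add up to $3^{k-1}$. So $3^{k-1}\prod B_i+\prod y_i$ is a sum of exactly $3^{k-1}$ products $f(a)$ with $a\in\{-1,0,1\}^{k-1}$. Apply this to $(y_2,\dots,y_k)=(t_l,M_l,\dots,M_l)$ for each $l$, and add the results.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $r\in\OO$ satisfy
\[
q\le N^{1-k}r_0\le q+2,\qquad N^{1-k}|r_w|\le q/4\quad(w\ne0).
\]
Then there is a random array of points $p_{j,i}$ $(1\le j\le q,\ 2\le i\le k)$, with values $x_{j,i}$, such that
\begin{enumerate}
\item[(1)] $\sum_{j=1}^q\prod_{i=2}^kx_{j,i}=r$ for every outcome;
\item[(2)] the scale of each $p_{j,i}$, and the product of the classes in each row, are not random;
\item[(3)] the class of each $p_{j,i}$ is uniformly distributed on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\ne0$ we have $|N^{1-k}r_w-q_0|\le q/4+q_0\le(q-q_0)/2$. So this number lies in $(q-q_0)\operatorname{conv}(G_w)$. Rounding the coefficients of a convex combination, we find $q-q_0$ elements of $G_w$ whose sum is within $k$ of it. Hence there are $h_1,\dots,h_q\in G$, with $h_j=1$ for $j\le q_0$, such that
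\[
z:=N^{1-k}r-\sum_{j=1}^qh_j\qquad\text{satisfies}\qquad\|z\|\le k .
\]
(In the coordinate $0$ this holds by hypothesis.) For $j>q_0$ put
\[
s_j=\Bigl[N+\frac{Nz}{(q-q_0)h_j}\Bigr].
\]
Since $k/(q-q_0)\le\delta/2$, we have $\|s_j-N\|\le\delta N$.

Choose $(b_2,\dots,b_k)\in G^{k-1}$ uniformly at random subject to $b_2\cdots b_k=1$. As $k-1\ge2$, each $b_i$ is uniform on $G$. Put $B_i=[Nb_i]$. For $j>q_0$, let the $j$-th row consist of the points
\[
\bigl(s_j,\ h_jb_2,\ [s_jh_jb_2]\bigr),\quad(N,b_3,B_3),\quad\dots,\quad(N,b_k,B_k).
\]
The product of their values is $N^{k-1}\bigl(h_j+z/(q-q_0)\bigr)+O(N^{k-2})$. Also $\prod_iB_i=N^{k-1}+O(N^{k-2})$. Therefore
\[
r-q_0\prod_iB_i-\sum_{j>q_0}\prod_ix_{j,i}
\]
is an element of $\OO$ of norm $O(N^{k-2})$. Apply Lemma \ref{lem:digits} to it, and put $p_{j,i}=(N,b_i,x_{j,i})$ for $j\le q_0$. These triples are points, because $1/(2k-4)>1/(2k)$. Now (1), (2) and (3) hold by construction.
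\end{proof}

\section{The converse of the polygon theorem}

In this section we build a balanced random star. The centre of the star receives $m$ edges that were chosen by other vertices, and it chooses $q$ edges of its own by Lemma \ref{lem:complete}. A fixed point argument makes the edges received agree in distribution with the edges chosen.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $C=3000k^{k+1}$. Let $\rho\ge C$ be a real algebraic integer and let $\Lambda$ be a finite set of algebraic integers, such that $(\rho,\Lambda)$ is $(\rho-C)$-admissible. Then there is a connected linear $k$-uniform hypergraph $H$ with $\rho(H)=\rho$ which has every element of $\Lambda$ as an eigenvalue. If $\rho\in\mathbb Z$, then $H$ can be taken to be $\rho$-regular.
\end{theorem}

\begin{proof}
Call a flag $(y,i)$ \emph{incoming} if $i\ge2$. Its \emph{label} is the pair $L=(\eta,s)$, formed by its colour and the scale of its centre. Let $\mathcal P$ be the set of probability distributions $\nu$ on the incoming flags under which the class of the centre is uniform on $G$ and independent of the label. These are linear conditions on $\nu$, so $\mathcal P$ is compact and convex. It is not empty: use points of scale $N$ with classes $(g^{-1},g,1,\dots,1)$, where $g$ is uniform, and take $i=2$.

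Let $\nu\in\mathcal P$, and write $\nu(L)$ for the probability of the label $L$. If $\nu(L)>0$ and $b\in G$, let $\nu_{L,b}$ be the distribution of the centre, conditional on the label being $L$ and the class being $b$. We construct a random star in four steps.

\medskip
\noindent\textbf{Step 1.} Draw an incoming flag from $\nu$, and take $m$ copies of it. Let $p=(s,g,x)$ be its centre and $L=(\eta,s)$ its label.

\medskip
\noindent\textbf{Step 2.} Draw $b^{(1)},\dots,b^{(D)}$ as in Lemma \ref{lem:bulk}, for these $\eta$ and $g$. Replace each entry $b$ of each $b^{(j)}$, independently, by a point drawn from $\nu_{L,b}$. Insert $p$ into each of the resulting $(k-1)$-tuples at a uniformly random position. This gives $D$ flags with centre $p$.

\medskip
Let $r'\in\OO$ be $\theta x^{k-1}$ minus the sum of the values of the $m+D$ flags taken so far. All points used in Step 2 have the same scale $s$. So each of them, if its class is $b$, has value $sb+o(N)$. Hence
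\begin{equation}\label{eq:res}
N^{1-k}r'=(s/N)^{k-1}\Bigl(\theta g^{k-1}-\sum_{j=1}^D\pi(b^{(j)})\Bigr)-m\xi+o(1),
\end{equation}
where $N^{k-1}\xi$ is the value of the flag in Step 1. By \eqref{eq:approx} we have $\|\xi-\eta g^{-1}\|\le2k\delta$.

For $w\ne0$, Lemma \ref{lem:bulk}(2), \eqref{eq:approx} and \eqref{eq:res} give
\begin{equation}\label{eq:resw}
N^{1-k}|r'_w|\le4k\delta m+2k^{k-1}+1\le q/20 .
\end{equation}
For $w=0$, the expression in large parentheses in \eqref{eq:res} is $\rho-D$. So $N^{1-k}r_0'$ differs from $\rho-D-m$ by at most
\[
2k\delta(\rho-D+m)+1\le4k^2\delta q+1\le q/50 .
\]
By \eqref{eq:D} it follows that
\begin{equation}\label{eq:res0}
q\le N^{1-k}r'_0\le q+q/20 .
\end{equation}

\medskip
\noindent\textbf{Step 3.} Let $\ell$ be the largest integer with $r'_0-\ell x_0^{k-1}\ge qN^{k-1}$. By \eqref{eq:approx} we have $N^{1-k}x_0^{k-1}\ge\frac12$ and $N^{1-k}\|x^{k-1}\|\le2$. So $0\le\ell\le q/10$ by \eqref{eq:res0}. Take $\ell$ flags $((p,\dots,p),i)$, each with a uniformly random $i$. Each has value $x^{k-1}$.

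\medskip
\noindent\textbf{Step 4.} Put $r=r'-\ell x^{k-1}$. By the choice of $\ell$ and by \eqref{eq:resw}, it satisfies the hypotheses of Lemma \ref{lem:complete}. Draw the array $(p_{j,i})$ of that lemma, according to a distribution fixed in advance for each $r$. Take the $q$ flags $(y^{(j)},1)$, where $y^{(j)}=(p,p_{j,2},\dots,p_{j,k})$.

\medskip
By Lemma \ref{lem:complete}(1), the flags from the four steps always form a star, and there are finitely many outcomes. It remains to choose $\nu$ so that this random star is balanced.

The flags of Step 3 are balanced by themselves. So are those of Step 2. Indeed, if the points of $y\in X^k$ have classes $g_1,\dots,g_k$, then the expected multiplicity of $(y,i)$ in Step 2 is
\[
\frac{D}{k|G|}\sum_{L=(\eta,s):\ \nu(L)>0}\nu(L)\,T_\eta(g_1,\dots,g_k)\prod_{l=1}^k\nu_{L,g_l}(y_l).
\]
Here we used the condition $\nu\in\mathcal P$, Lemma \ref{lem:bulk}(1) and the symmetry of $T_\eta$. This expression does not depend on $i$.

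To balance Step 1 against Step 4, let $\Phi(\nu)$ be the distribution of the incoming flag $(y^{(j)},i)$, where $j\in\{1,\dots,q\}$ and $i\in\{2,\dots,k\}$ are uniform and independent of everything else. Condition on Steps 1--3 and on $j,i$. By Lemma \ref{lem:complete}(2) and (3), the label of this flag is then fixed, and the class of its centre is uniform. Hence $\Phi(\nu)\in\mathcal P$.

The map $\Phi$ is continuous. To see this, write $\Phi(\nu)=\sum_L\nu(L)\Phi_L(\nu)$, where $\Phi_L(\nu)$ is the distribution obtained by conditioning on the label $L$ in Step 1. Each $\Phi_L$ is bounded, and is continuous where $\nu(L)>0$. So each term is continuous on $\mathcal P$.

By Brouwer's fixed point theorem there is $\nu\in\mathcal P$ with $\Phi(\nu)=\nu$. For this $\nu$, let $n(y)$ be the expected multiplicity of $(y,1)$ in Step 4. For $i\ge2$, the expected multiplicity of $(y,i)$ in Step 1 is
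\[
m\,\nu(y,i)=m\,\Phi(\nu)(y,i)=m\,\frac{n(y)}{q(k-1)}=n(y).
\]
Step 1 contains no flag with $i=1$, and Step 4 contains no flag with $i\ge2$. So the random star is balanced, and Lemma \ref{lem:glue} gives the required hypergraph.

Finally, let $\rho\in\mathbb Z$. We may assume that $\Lambda\ne\emptyset$, by adding $0$ to it. Repeat the construction without the factor $\mathbb Q(\rho)$, so that the coordinate $0$ and all conditions on it disappear. In Step 3 take $\ell=q/50$. Then every star has exactly $m+D+\ell+q=\rho$ flags. The resulting hypergraph is $\rho$-regular, and has spectral radius $\rho$ because the all-ones vector is an eigenvector.
\end{proof}

\section{Some applications in the study of spectra of hypergraphs}

We first consider Hoffman's question. For an algebraic integer $\lambda$, let $h_k(\lambda)$ be the least $t\ge0$ such that all conjugates of $\lambda$ lie in $tP_k$.

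\begin{theorem}\label{thm:hoffman}
Let $k\ge3$. Every algebraic integer $\lambda$ is an eigenvalue of a $k$-uniform hypergraph. Every such hypergraph has maximum degree at least $h_k(\lambda)$. For every integer $\Delta\ge h_k(\lambda)+C$, there is one which is connected and $\Delta$-regular.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:polygon}(1) and Lemma \ref{lem:PF}(1). For the existence, apply Theorem \ref{thm:main} to the pair $(\Delta,\{\lambda\})$.
\end{proof}

Taking Gaussian integers for $\lambda$ and letting $\Delta\to\infty$, we see that the ratios $\lambda/\rho(H)$ are dense in $P_k$. So no smaller closed set can replace the polygon in Theorem \ref{thm:polygon}.

Next we consider spectral radii. A \emph{weak Perron number} is a real algebraic integer $\rho\ge1$ all of whose conjugates have modulus at most $\rho$.

\begin{theorem}\label{thm:lind}
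A real number is the spectral radius of a uniform hypergraph if and only if it is a weak Perron number.
\end{theorem}

\begin{proof}
A spectral radius is at least $1$, and its conjugates are eigenvalues. So it is a weak Perron number. Conversely, let $\rho$ be a weak Perron number. A single edge has spectral radius $1$, so assume that $\rho>1$.

By a theorem of Boyd \cite{Boyd}, if exactly $l$ conjugates of $\rho$ have the maximal modulus $\rho$, then the minimal polynomial of $\rho$ is a polynomial in $z^l$. Hence every conjugate of $\rho^l$ other than $\rho^l$ has smaller modulus. Let $\beta=\rho^t$, where $t$ is a large multiple of $l$, and let $C$ be the constant for $k=3$. Then $\beta\ge C$, and the other conjugates of $\beta$ have modulus at most $(\beta-C)/3$. By Theorem \ref{thm:main}, $\beta$ is the spectral radius of a connected $3$-uniform hypergraph. Let $x$ be a positive eigenvector for it.

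Now put $k=3t$, and add $k-3$ new vertices to each edge, as in \cite{ZSWB}. Give each old vertex $v$ the entry $x_v^{3/k}$, and each new vertex of the edge $e$ the entry $(x^e/\beta)^{1/k}$. The product of the entries on the enlarged edge is $\rho x^e/\beta$. At every vertex, old or new, the sum of these products is $\rho$ times the $k$-th power of the entry. So we have a positive eigenvector for $\rho$, and Lemma \ref{lem:PF}(3) applies.
\end{proof}

For a fixed $k$, the two implications in \eqref{eq:main} are close enough to give an asymptotic count.

\begin{theorem}\label{thm:density}
Let $k\ge3$, and let $K\subset\mathbb R$ be a number field with $r_1$ real embeddings and $r_2$ pairs of complex embeddings. Among the weak Perron numbers $\rho\le T$ in $K$, the proportion of spectral radii of $k$-uniform hypergraphs tends, as $T\to\infty$, to
\[
\Bigl(\frac k{2\pi}\sin\frac{2\pi}k\Bigr)^{r_2}\quad(k\text{ even}),\qquad
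\Bigl(\frac{k-1}k\Bigr)^{r_1-1}\Bigl(\frac k{2\pi}\sin\frac{2\pi}k\Bigr)^{r_2}\quad(k\text{ odd}).
\]
\end{theorem}

\begin{proof}
View the integers of $K$ as a lattice in $\mathbb R^{r_1}\times\mathbb C^{r_2}$, where the coordinate $z_0$ is the identity embedding. The elements of proper subfields lie in finitely many proper subspaces, so they may be ignored.

Let $B$ be the convex body defined by $0\le z_0\le1$ and $|z_w|\le z_0$ for all $w$. Let $B'\subseteq B$ be the convex body in which, for $w\neq0$, we require $z_w\in z_0J_k$ if $w$ is real, and $z_w\in z_0P_k$ if $w$ is complex. The weak Perron numbers up to $T$ are the nonzero lattice points of $TB$. By Theorem \ref{thm:polygon}, the spectral radii among them lie in $TB'$. By Theorem \ref{thm:main}, they include all lattice points of $(T-C)B'+(C,0,\dots,0)$ that generate $K$.

So the limit is $\operatorname{vol}(B')/\operatorname{vol}(B)$. This ratio has the stated value, since $P_k$ has area $\frac k2\sin\frac{2\pi}k$, and $J_k$ has length $2$ for even $k$ and $2(k-1)/k$ for odd $k$.
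\end{proof}

For example, when $k=3$ the proportion is $2/3$ in every real quadratic field, and $3\sqrt3/(4\pi)$ in every cubic field with $r_2=1$. The theorem also shows that no single $k$ is sufficient in Theorem \ref{thm:lind}.

Finally, let $\mathbb A$ be the adjacency tensor of $H$, and let $\mathbb D$ be the diagonal tensor of its degrees $d_v$. The Laplacian and signless Laplacian tensors are $\mathbb D-\mathbb A$ and $\mathbb D+\mathbb A$. It is known that their eigenvalues lie in the disc $|\lambda-\Delta|\le\Delta$, where $\Delta$ is the maximum degree \cite{Qi14}.

\begin{theorem}\label{thm:lap}
Let $H$ be a $k$-uniform hypergraph with minimum degree $d$ and maximum degree $\Delta$.
\begin{enumerate}
\item[(1)] Every Laplacian eigenvalue $\lambda$ lies in $\Delta(1-P_k)$. In particular, $|\arg\lambda|\le\frac\pi2-\frac\pi k$ if $\lambda\ne0$. This angle is best possible.
\item[(2)] If $k$ is odd, then every signless Laplacian eigenvalue has real part at least $d\,(1-\cos\frac\pi k)$.
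\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be an eigenvector of $\mathbb D\mp\mathbb A$ for $\lambda$, with $\sum_v|x_v|^k=1$. Put $s_e=\sum_{v\in e}|x_v|^k$. Then $\sum_es_e=\sum_vd_v|x_v|^k\in[d,\Delta]$, and $k|x^e|\le s_e$. The proof of Lemma \ref{lem:id} gives
\[
\lambda=\sum_e\bigl(s_e\mp k|x^e|p_e\bigr)=\sum_es_e(1\mp p'_e)\qquad\text{with }p_e'\in P_k .
\]
The convex set $1-P_k$ has a vertex at $0$, with interior angle $\pi-2\pi/k$. This gives the inclusion and the angle in (1). The angle is best possible by Theorem \ref{thm:hoffman}, because the Laplacian eigenvalues of a $\Delta$-regular hypergraph are $\Delta$ minus its adjacency eigenvalues. For odd $k$ the least real part on $P_k$ is $-\cos(\pi/k)$, which gives (2).
\end{proof}

Since $0$ is always a Laplacian eigenvalue, part (2) shows that the two spectra are different when $k$ is odd and $H$ has no isolated vertex. That they differ was proved with traces in \cite[Theorem 3.3]{SQH}. Part (2) adds an explicit lower bound for the distance between them.

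\begin{remark}
(1) The construction uses $k\ge3$ in an essential way. In Lemma \ref{lem:complete}, a vertex prescribes the product of the classes of the other $k-1$ vertices of an edge, while each single class stays uniformly distributed. This is what makes $\Phi$ map $\mathcal P$ into itself.

(2) We have not tried to optimize $C$. Our results do not decide the realizability of the $\rho$-admissible pairs for which $\rho<C$, or which are not $(\rho-C)$-admissible.
\end{remark}

\end{document}
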